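\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hc}{\text{h.c.}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\WW}{\mathbb W^2}
\newcommand{\eps}{\epsilon}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{$N=2$ dilaton Weyl multiplets with Yang--Mills and Lorentz
Chern--Simons terms in 4D supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the four-dimensional $N=2$ dilaton Weyl multiplet is the smallest member of an infinite family of off-shell multiplets. There is one for every $n$-dimensional real Lie algebra with an invariant symmetric form that is positive on some two-plane. It has $8(n+1)+8(n+1)$ components and contains a two-form coupled to the Chern--Simons term of all $n$ gauge fields. Each member can be deformed by the Lorentz Chern--Simons term, and it stays off-shell to all orders in the deformation parameter. The construction imposes a quadratic chiral constraint on off-shell vector multiplets. We prove that no other holomorphic constraint allows the auxiliary fields to be exchanged for a two-form in this way, and that the Green--Schwarz term is the only first-order deformation by a function of the vector and Weyl-squared multiplets. In signature $(2,n-2)$ this gives an off-shell two-form version of heterotic $N=2$ supergravity with manifest T-duality covariance.
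\end{abstract}

\section{Introduction}

In off-shell supergravity the transformation rules do not depend on the action, so higher derivative invariants can be added one at a time. Which theories can be reached in this way depends on the choice of Weyl multiplet. The choice matters in particular for the two-form of string theory. The Chern--Simons terms in its field strength are part of the gauge algebra, and they have to be built into the multiplet.

Weyl multiplets containing a two-form were first found in six \cite{BSVP} and five \cite{B5,FO} dimensions. Their four-dimensional $N=2$ counterpart was anticipated by M\"uller \cite{Muller} and Siegel \cite{Siegel}, and constructed by Butter, Hegde, Lodato and Sahoo \cite{BHLS}. They solved the field equations of one vector multiplet for the auxiliary fields of the standard Weyl multiplet. The result has $24+24$ components, and its three-form obeys $dH\propto F\wedge F+G\wedge G$ with two abelian field strengths. Later work has supplied curvature squared actions \cite{MS}, a variant based on a hypermultiplet \cite{GKKT}, and versions with $N=3$ and $N=4$ supersymmetry \cite{AS,CKMS}. In five dimensions further vector multiplets can be included in the Bianchi identity \cite{Sloane,BKNT}.

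The heterotic string on $K3\times T^2$ needs a more general Bianchi identity,
\begin{equation}\label{goal}
dH\ \propto\ \kappa_{MN}F^M\wedge F^N-\alpha\,R^{ab}\wedge R_{ab}+\dots ,
\end{equation}
where $\kappa$ has signature $(2,n-2)$ and the gauge group may be non-abelian. Even for $\alpha=0$ this has been hard to describe off-shell. In the duality frame where ${\rm SO}(2,n-2)$ acts on the gauge potentials, the scalars obey $\kappa_{MN}X^MX^N=0$ and there is no prepotential \cite{CDFV}. The off-shell vector-tensor couplings \cite{Claus} do not contain the heterotic model. The work closest to ours is that of Siebelink \cite{Siebelink}, who obtained the abelian two-derivative theory and its supersymmetry rules by dualization. He observed that the two-form belongs to the gravity multiplet, but in his formulation supersymmetry is realized only on-shell.

In this paper we impose the null condition of \cite{CDFV} as a chiral multiplet of constraints on $n$ off-shell vector multiplets, without reference to an action. This gives three results.
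\begin{enumerate}
\item The constraints can be solved completely, for any Lie algebra and any invariant $\kappa$ that is positive on a two-plane. The solution is an off-shell multiplet obeying \eqref{goal} with $\alpha=0$. The multiplet of \cite{BHLS} is the case $n=2$.
\item Adding the Weyl-squared multiplet to the constraint gives \eqref{goal} with $\alpha\neq0$. The independent fields are unchanged, and the algebra closes off-shell to all orders in $\alpha$.
\item These constraints are unique, in a sense made precise in section \ref{s:unique}.
\end{enumerate}
All-order supersymmetric Lorentz Chern--Simons couplings are known with $N=1$ supersymmetry in four dimensions \cite{CFV} and on-shell in ten \cite{BPT}. We are not aware of an earlier off-shell version for 4D $N=2$ supergravity.

Section \ref{s:review} collects the known results that we use. Section \ref{s:constraint} solves the constraint and introduces the two-form, and section \ref{s:summary} lists the resulting multiplets. The Green--Schwarz deformation is the subject of section \ref{s:GS}, and uniqueness is proved in section \ref{s:unique}. All statements are local in spacetime and in field space.

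\section{The standard Weyl multiplet and its chiral densities}\label{s:review}

The independent fields of the standard Weyl multiplet are $e_\mu{}^a$, $\psi_\mu{}^i$, $b_\mu$, $A_\mu$, $V_\mu{}^i{}_j$, $T_{ab}{}^{ij}$, $\chi^i$ and $D$. We use the transformation rules and curvature constraints of \cite{BHLS}. With these, the S-connection $\phi_\mu{}^i$ contains neither $\chi^i$ nor $D$, and the K-connection $f_\mu{}^a$ does not contain $D$. We will need
\begin{gather}
\delta\psi_\mu{}^i=2\cD_\mu\eps^i-\tfrac18\gamma\cdot T^{ij}\gamma_\mu\eps_j-\gamma_\mu\eta^i ,\notag\\
\gamma^{\mu\nu}\phi_\nu{}^i=-\gamma^{\mu\nu\rho}\partial_\nu\psi_\rho{}^i+\dots ,\qquad
\gamma^\mu\phi_\mu{}^i=-\tfrac23\gamma^{\mu\nu}\partial_\mu\psi_\nu{}^i+\dots .\label{phi}
\end{gather}
The second line follows from $\gamma^\mu R(Q)_{\mu\nu}{}^i=0$, and the omitted terms have no derivative on a fermion.

The spinors $\eps^i$, $\psi_\mu{}^i$ and $\Omega_i$ have positive chirality, and $\veps^{ik}\veps_{jk}=\delta^i_j$. The tensor $\veps_{abcd}$ is imaginary, with $\gamma_{ab}\gamma_5=-\frac12\veps_{abcd}\gamma^{cd}$, $\tilde F_{ab}=\frac12\veps_{abcd}F^{cd}$ and $F^\pm=\frac12(F\pm\tilde F)$. We write $T^-_{ab}=\veps_{ij}T_{ab}{}^{ij}$, and $T^+_{ab}$ for its conjugate. The derivative $D_\mu$ is fully supercovariant, while $\cD_\mu$ omits the Q, S and K connections.

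Let $\fg$ be a real Lie algebra of dimension $n$, and let $\ip uv=\kappa_{MN}u^Mv^N$ be a real invariant symmetric form on it, extended complex bilinearly. It may be degenerate. A $\fg$-valued vector multiplet is an off-shell representation with \cite{dWLVP}
\begin{align}\label{vector}
\delta X&=\bar\eps^i\Omega_i ,\notag\\
\delta\Omega_i&=2\slashed DX\eps_i+\tfrac12\veps_{ij}\gamma\cdot\hat\cF\eps^j+Y_{ij}\eps^j+2[X,\bar X]\veps_{ij}\eps^j+2X\eta_i ,\notag\\
\delta W_\mu&=\veps^{ij}\bar\eps_i(\gamma_\mu\Omega_j+2\psi_{\mu j}X)+\hc ,\notag\\
\delta Y_{ij}&=2\bar\eps_{(i}\Gamma_{j)}+2\veps_{ik}\veps_{jl}\bar\eps^{(k}\Gamma^{l)} ,\qquad
\Gamma_i=\slashed D\Omega_i-2X\chi_i-2\veps_{ij}[X,\Omega^j] .
\end{align}
Here $\hat\cF=\cF-\frac14\bar XT^--\frac14XT^+$, and $\cF$ is the supercovariantization of $F_{\mu\nu}=2\partial_{[\mu}W_{\nu]}+[W_\mu,W_\nu]$. Gauge transformations act as $\delta W_\mu=\partial_\mu\lambda+[W_\mu,\lambda]$ and $\delta X=[X,\lambda]$, and
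\begin{equation}
D_\mu X=(\partial_\mu-b_\mu+iA_\mu)X+[W_\mu,X]-\tfrac12\bar\psi_\mu{}^i\Omega_i .
\end{equation}
The bosonic part of $D^2X$ is $\cD^2X+\frac16RX$, which fixes our sign for the Ricci scalar.

A chiral multiplet $\Phi$ has components $(A,\Psi_i,B_{ij},F^-_{ab},\Lambda_i,C)$, which transform linearly into each other. For Weyl weight two it defines a density \cite{dWKvZ}
\begin{equation}\label{density}
e^{-1}\cL[\Phi]=C-\veps^{ij}\bar\psi_{\mu i}\gamma^\mu\Lambda_j-\tfrac1{16}A\,T^+\!\cdot T^++\dots .
\end{equation}
The remaining terms multiply $A$, $\Psi_i$, $B_{ij}$ or $F^-_{ab}$ by undifferentiated gravitini and $T^+$. Under every local symmetry $\delta\cL[\Phi]$ is the divergence of an expression linear in the components of $\Phi$, in which the parameter is not differentiated.

For two composite chiral multiplets the imaginary part of \eqref{density} is known to be topological, fermions included. This means that all its variational derivatives vanish identically.
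\begin{itemize}
\item[(T1)] $\Phi=\frac12\ip XX$. This is the statement that a real invariant quadratic prepotential contributes only a total derivative to the Lagrangian \cite{dWLVP,FVP}.
\item[(T2)] $\Phi=\WW$, the Weyl-squared multiplet of \cite{BdRdW}, with lowest component $T^-\!\cdot T^-$. The imaginary part is the supersymmetric Pontryagin density; see \cite{BdWKL} and section 10 of \cite{KRT}.
\end{itemize}
We also use two forms of the algebraic Poincar\'e lemma \cite{Wald,BBH}. An expression is called local if it depends on the fields and finitely many of their derivatives.
\begin{itemize}
\item[(P1)] A local density whose variational derivatives vanish identically is the divergence of a local expression.
\item[(P2)] Let a local $p$-form, $0<p<4$, be linear in an arbitrary function $\xi$ and its derivatives up to order $r$. Suppose that it is closed for all $\xi$ on some set of field configurations. On that set it is then the exterior derivative of a local form linear in $\xi$ and its derivatives up to order $r-1$. For $r=0$ it vanishes.
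\end{itemize}

\section{The vector multiplets and the multiplet of their constraints}\label{s:constraint}

We set to zero the chiral multiplet
\begin{equation}\label{Phi}
\Phi=\tfrac12\ip XX ,\qquad\text{in the region where}\qquad \Sigma\equiv\ip X{\bar X}>0 .
\end{equation}
For $X=u+iv$ the lowest component says that $u$ and $v$ are orthogonal and have equal positive norm. Solutions therefore exist precisely when $\kappa$ is positive on some two-plane. The case $\Sigma<0$ is covered by reversing the sign of $\kappa$.

The components of $\Phi$ are
\begin{subequations}\label{comps}
\begin{align}
A|_\Phi&=\tfrac12\ip XX ,\qquad\qquad \Psi_i|_\Phi=\ip X{\Omega_i} ,\\
B_{ij}|_\Phi&=\ip X{Y_{ij}}-\tfrac12\ip{\bar\Omega_i}{\Omega_j} ,\\
F^-_{ab}|_\Phi&=\ip X{\cF^-_{ab}}-\tfrac14\Sigma\,T^-_{ab}-\tfrac18\veps^{ij}\ip{\bar\Omega_i}{\gamma_{ab}\Omega_j} ,\\
\Lambda_i|_\Phi&=2\Sigma\,\veps_{ij}\chi^j-\veps_{ij}\ip X{\slashed D\Omega^j}-\Xi_i ,\\
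C|_\Phi&=2\Sigma\,D-\mathcal C ,
\end{align}
\end{subequations}
where
\begin{align}
\Xi_i&=\tfrac12\veps^{jk}\ip{Y_{ij}}{\Omega_k}+\tfrac14\ip{\gamma\cdot\hat\cF^-}{\Omega_i}+\ip{[X,\bar X]}{\Omega_i} ,\notag\\
\mathcal C&=2\ip X{D^2\bar X}-\ip{\bar\Omega_i}{\slashed D\Omega^i}
+\tfrac14\ip X{\hat\cF^+_{ab}}T^{+ab}-\tfrac12\ip{\hat\cF^-_{ab}}{\hat\cF^{-ab}}+\tfrac14\ip{Y_{ij}}{Y^{ij}}\notag\\
&\quad+2\ip{[X,\bar X]}{[X,\bar X]}
+\Big(2\ip X{\bar\chi_i\Omega^i}-\veps_{ij}\ip X{[\bar\Omega^i,\Omega^j]}+\hc\Big) .\label{calC}
\end{align}
The terms without Lie brackets follow from the product rule for chiral multiplets \cite{dWKvZ}. The bracket in $\Xi_i$ is read off from $\delta F^-_{ab}\ni\frac12\bar\eps^i\gamma_{ab}\Lambda_i$, and those in $\mathcal C$ from $\delta\Lambda_i\ni C\veps_{ij}\eps^j$, using \eqref{vector}.

The first two constraints restrict $X$ and $\Omega_i$ algebraically,
\begin{equation}\label{cone}
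\ip XX=0 ,\qquad \ip X{\Omega_i}=0 .
\end{equation}
Since $\Sigma\ne0$, the next three and the real part of the last can be solved in turn:
\begin{align}\label{composite}
Y_{ij}&=Y^\perp_{ij}+\frac1{2\Sigma}\Big(\bar X\ip{\bar\Omega_i}{\Omega_j}+X\,\veps_{ik}\veps_{jl}\ip{\bar\Omega^k}{\Omega^l}\Big) ,\notag\\
T^-_{ab}&=\frac1\Sigma\Big(4\ip X{\cF^-_{ab}}-\tfrac12\veps^{ij}\ip{\bar\Omega_i}{\gamma_{ab}\Omega_j}\Big) ,\notag\\
\chi^i&=\frac1{2\Sigma}\Big(\ip X{\slashed D\Omega^i}-\veps^{ij}\Xi_j\Big) ,\notag\\
D&=\frac1{2\Sigma}\re\mathcal C .
\end{align}
Here $Y^\perp_{ij}$ is an arbitrary real triplet in the $(n-2)$-dimensional subspace orthogonal to $X$ and $\bar X$. One real differential constraint remains, namely $\im\mathcal C=0$.

\subsection{Analysis of the remaining constraint}

By (T1) and (P1) there is a local three-form $K$ such that, for unconstrained fields,
\begin{equation}\label{master}
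\cL[\Phi]-\hc=\tfrac13\,e\,\veps^{\mu\nu\rho\sigma}\partial_\mu K_{\nu\rho\sigma} .
\end{equation}
Let us compute it. In the bosonic part of $e^{-1}\cL[\Phi]$, the terms containing $T^\pm$ add up to the real expression $-\frac14\ip X{F^+}\cdot T^++\frac1{32}\ip XXT^+\!\cdot T^++\hc$ The terms with $D$, $R$, $Y_{ij}$ and $[X,\bar X]$ are also real. This leaves
\begin{equation}\label{bos}
e^{-1}\big(\cL[\Phi]-\hc\big)_{\rm bos}=2\cD^a\Big(\ip{\bar X}{\cD_aX}-\ip X{\cD_a\bar X}\Big)-\tfrac12\ip{F_{ab}}{\tilde F^{ab}} .
\end{equation}

Count a fermion bilinear as one derivative. Then $\cL[\Phi]$ has at most two derivatives, so the fermionic part of $K$ can be taken to be bilinear and free of derivatives. It is therefore fixed by those terms of $\cL[\Phi]$ in which a derivative acts on a fermion. Such terms come only from $-2\ip X{D^2\bar X}$, from $\ip{\bar\Omega_i}{\slashed D\Omega^i}$, and from the contribution $-\ip X{\bar\psi_{\mu i}\gamma^\mu\slashed D\Omega^i}$ of $\Lambda_i$ to \eqref{density}. The relevant parts of the covariant derivatives are
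\begin{align}
D_\mu\Omega^i&\ni\partial_\mu\Omega^i-\bar X\phi_\mu{}^i ,\notag\\
D^2\bar X&\ni-\tfrac12\partial^\mu(\bar\psi_{\mu i}\Omega^i)-\tfrac12\bar\psi^\mu{}_iD_\mu\Omega^i+\tfrac14\bar\phi_{\mu i}\gamma^\mu\Omega^i+f_\mu{}^\mu\bar X .
\end{align}
The term with $f_\mu{}^\mu$ contributes a real expression. With \eqref{phi} the others give
\begin{align}
e^{-1}\cL[\Phi]&\ni\ip{\bar\Omega_i}{\gamma^\mu\partial_\mu\Omega^i}
+\ip X{\bar\psi_{\nu i}\gamma^\mu\gamma^\nu\partial_\mu\Omega^i}
+\ip X{\partial_\mu\bar\psi_{\nu i}(g^{\mu\nu}+\tfrac13\gamma^{\mu\nu})\Omega^i}\notag\\
&\quad-\tfrac23\ip{\bar X}{\partial_\mu\bar\psi_\nu{}^i\gamma^{\mu\nu}\Omega_i}
-\Sigma\,\bar\psi_{\mu i}\gamma^{\mu\nu\rho}\partial_\nu\psi_\rho{}^i .
\end{align}
After subtracting the conjugate, these are exactly the terms obtained by letting $\partial_\mu$ act on the fermions in
\begin{equation}\label{ferm}
-\ip{\bar\Omega^i}{\gamma^\mu\Omega_i}+\Big(\ip X{\bar\psi_{\nu i}\gamma^\mu\gamma^\nu\Omega^i}-\hc\Big)+\Sigma\,\bar\psi_{\nu i}\gamma^{\mu\nu\rho}\psi_\rho{}^i .
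\end{equation}
The $g^{\mu\nu}$ part of $\gamma^\mu\gamma^\nu$ supercovariantizes the current in \eqref{bos}. Dualizing the rest, we find
\begin{equation}\label{K}
K_{\mu\nu\rho}=\cH_{\mu\nu\rho}+\tfrac32\Big(\ip{\bar X}{\bar\psi_{[\mu}{}^i\gamma_{\nu\rho]}\Omega_i}+\hc\Big)+3\Sigma\,\bar\psi_{[\mu}{}^i\gamma_\nu\psi_{\rho]i}-\tfrac32\,{\rm CS}(W)_{\mu\nu\rho} ,
\end{equation}
with
\begin{align}
\tfrac1{3!}\veps_{abcd}\cH^{bcd}&=J_a\equiv\ip{\bar X}{D_aX}-\ip X{D_a\bar X}-\tfrac12\ip{\bar\Omega^i}{\gamma_a\Omega_i} ,\label{J}\\
{\rm CS}(W)_{\mu\nu\rho}&=\ip{W_{[\mu}}{F_{\nu\rho]}}-\tfrac13\ip{W_{[\mu}}{[W_\nu,W_{\rho]}]} .\notag
\end{align}

Now introduce a two-form and impose
\begin{equation}\label{dB}
3\,\partial_{[\mu}B_{\nu\rho]}=K_{\mu\nu\rho} .
\end{equation}
When the lower components of $\Phi$ vanish, $\cL[\Phi]=e\,C|_\Phi$. Equations \eqref{master} and \eqref{dB} then imply $\im C|_\Phi=0$, so that constraint can be dropped. Conversely, $\Phi=0$ makes $K$ closed, so $B$ always exists locally. Finally, \eqref{dB} does not restrict $B$, because $K$ depends on the U(1) connection only through $J_a=2i\Sigma A_a+\dots$. It is solved by
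\begin{equation}\label{Asol}
A_a=\frac1{2i\Sigma}\Big(\tfrac1{3!}\veps_{abcd}\cH^{bcd}-J_a\big|_{A=0}\Big) ,
\end{equation}
where $\cH$ is now the supercovariant field strength of $B$ defined by \eqref{K} and \eqref{dB}.

If the equations are solved in the order
\begin{equation}\label{order}
X ,\quad \Omega_i ,\quad Y_{ij} ,\quad T^-_{ab} ,\quad A_\mu ,\quad \chi^i ,\quad D ,
\end{equation}
each is algebraic in its own unknown and does not involve the later ones. No differential constraint is left.

\subsection{Transformations of the two-form and closure}\label{s:closure}

We first give an argument that uses nothing but \eqref{master}, since it will be needed again in section \ref{s:GS}.

Let $\delta_\xi$ be any local symmetry. By \eqref{master} and the invariance of the chiral density, there is a three-form $\Theta(\xi)$, linear in the components of $\Phi$ and $\bar\Phi$, such that $\delta_\xi K-\Theta(\xi)$ is identically closed. By (P2),
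\begin{equation}\label{beta}
\delta_\xi K-\Theta(\xi)=d\beta(\xi)
\end{equation}
for a local two-form $\beta(\xi)$. We define $\delta_\xi B=\beta(\xi)$, and add the symmetry $\delta B_{\mu\nu}=2\partial_{[\mu}\Lambda_{\nu]}$. The equations $\Phi=0$ are invariant because $\Phi$ is a multiplet. The equation $dB=K$ is then invariant too, since its variation is $-\Theta(\xi)$.

On the standard Weyl and vector multiplets the algebra closes off-shell, $[\delta_1,\delta_2]=\delta_3$, with field dependent parameters in $\delta_3$. Consider the local two-form $c=([\delta_1,\delta_2]-\delta_3)B$. From \eqref{beta},
\begin{equation}
dc=([\delta_1,\delta_2]-\delta_3)K-\delta_1\Theta(\xi_2)+\delta_2\Theta(\xi_1)+\Theta(\xi_3) .
\end{equation}
The first term vanishes identically, and the others vanish when $\Phi=0$. As $c$ is linear in the arbitrary parameter $\xi_1$, (P2) gives $c=d\Lambda$ with a local one-form $\Lambda$. The algebra thus closes on $B$, with an extra one-form gauge transformation.

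The transformations preserve the constraints, and the constraints determine the composite fields uniquely. Hence the composite fields transform as they do in the standard Weyl and vector multiplets, and the algebra closes on the independent fields without further conditions.

For the three-form \eqref{K}, $\beta$ is easy to find. The variation $\delta_\xi K$ contains at most one derivative of the parameter, and $\Theta$ contains none. So $\beta$ is fixed by the terms in $\delta_\xi K$ with a differentiated parameter. For Q-supersymmetry they come from $\delta\psi_\mu{}^i=2\partial_\mu\eps^i+\dots$ in the explicit gravitino terms, and from
\begin{equation}
\delta\,{\rm CS}(W)_{\mu\nu\rho}=2\ip{\delta W_{[\mu}}{F_{\nu\rho]}}-2\,\partial_{[\mu}\ip{W_\nu}{\delta W_{\rho]}} .
\end{equation}
For gauge transformations they come from $\delta\,{\rm CS}(W)_{\mu\nu\rho}=2\partial_{[\mu}\ip\lambda{\partial_\nu W_{\rho]}}$. There are none for S-supersymmetry, K-boosts, dilatations, Lorentz transformations or R-symmetry. Therefore
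\begin{align}\label{deltaB}
\delta B_{\mu\nu}&=\Big(\ip{\bar X}{\bar\eps^i\gamma_{\mu\nu}\Omega_i}+2\Sigma\,\bar\eps^i\gamma_{[\mu}\psi_{\nu]i}+\hc\Big)+\ip{W_{[\mu}}{\delta_QW_{\nu]}}\notag\\
&\quad+2\partial_{[\mu}\Lambda_{\nu]}-\ip\lambda{\partial_{[\mu}W_{\nu]}} .
\end{align}

\section{The dilaton Weyl multiplets in components}\label{s:summary}

We have obtained an off-shell multiplet for every pair $(\fg,\kappa)$ in which $\kappa$ is invariant and positive on a two-plane. Its independent fields are listed below, with their numbers of components after subtracting gauge symmetries.
\begin{center}
\begin{tabular}{lll}
\hline
field & algebraic restriction & components\\
\hline
$e_\mu{}^a$, $b_\mu$ & & $5$\\
$V_\mu{}^i{}_j$ & & $9$\\
$W_\mu$ & & $3n$\\
$B_{\mu\nu}$ & & $3$\\
$X$ (modulo U(1)) & $\ip XX=0$, $\Sigma>0$ & $2n-3$\\
$Y^\perp_{ij}$ & $\ip X{Y^\perp_{ij}}=0$ & $3n-6$\\
\hline
$\psi_\mu{}^i$ & & $16$\\
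$\Omega_i$ & $\ip X{\Omega_i}=0$ & $8n-8$\\
\hline
\end{tabular}
\end{center}
There are $8(n+1)$ bosonic and $8(n+1)$ fermionic components. The transformation rules are those of the standard Weyl multiplet, together with \eqref{vector} and \eqref{deltaB}, in which one substitutes \eqref{composite} and \eqref{Asol}. The bosonic field strength $H_{\mu\nu\rho}=3\partial_{[\mu}B_{\nu\rho]}+\frac32{\rm CS}(W)_{\mu\nu\rho}$ obeys
\begin{equation}
\partial_{[\mu}H_{\nu\rho\sigma]}=\tfrac34\ip{F_{[\mu\nu}}{F_{\rho\sigma]}} .
\end{equation}
The commutator $[\delta_Q(\eps_1),\delta_Q(\eps_2)]$ is the standard one, with translation parameter $\xi^\mu=2\bar\eps_2^i\gamma^\mu\eps_{1i}+\hc$, supplemented by the gauge transformations
\begin{equation}\label{params}
\lambda=4\veps^{ij}\bar\eps_{2i}\eps_{1j}X+\hc ,\qquad \Lambda_\mu=-\Sigma\,\xi_\mu-\tfrac12\ip\lambda{W_\mu} .
\end{equation}
These are read off from the terms with $\partial\eps$ in the commutator on $W_\mu$ and $B_{\mu\nu}$.

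For $\fg=\mathbb R^2$ and $\kappa_{MN}=\frac12\delta_{MN}$, the constraints give $X^M=(X,iX)$, $\Omega^M_i=(\Omega_i,i\Omega_i)$ and $Y_{ij}=0$, up to a reflection. With $W^M_\mu=(W_\mu,\tilde W_\mu)$, our $T^-_{ab}$, $\chi^i$, $\cH$ and $\delta B_{\mu\nu}$ reduce to those found by a different method in \cite{BHLS}.\footnote{Two coefficients printed in the first version of \cite{BHLS} differ from ours. The field strength terms in $D$ are twice as large there, and the first term of $\Lambda_\mu$ has the opposite sign. Our values are the ones that follow from the scalar field equation and the rule for $\delta B_{\mu\nu}$ given in that paper.} That multiplet together with spectator vector multiplets corresponds to a $\kappa$ of rank two. For higher rank the additional gauge fields enter the Bianchi identity and the composite fields.

Every superconformal invariant of the standard Weyl multiplet remains invariant after the substitution. The simplest is the action of an improved tensor multiplet \cite{dWPVP}. Its bosonic part does not contain $A_\mu$ or $T^\pm_{ab}$. It contains $D$ and $R$ only through $-L(D+\frac13R)$, where $L$ is proportional to the norm of the triplet of scalars. In the gauge $\Sigma=1$, $b_\mu=0$ we have $\ip{\bar X}{\cD_aX}=\frac12J_a$ and $J^aJ_a=\frac16H^2$. The bosonic part of \eqref{composite} then gives
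\begin{align}\label{action}
-L\big(D+\tfrac13R\big)=\tfrac12L\Big(&-R-\tfrac1{12}H_{abc}H^{abc}-\tfrac14\cM_{MN}F^M_{ab}F^{Nab}
+2\ip{(\cD_aX)^\perp}{(\cD^a\bar X)^\perp}\notag\\
&-\tfrac14\ip{Y_{ij}}{Y^{ij}}-2\ip{[X,\bar X]}{[X,\bar X]}\Big) ,
\end{align}
where $\cM_{MN}=2(X_M\bar X_N+\bar X_MX_N)-\kappa_{MN}$ and indices are lowered with $\kappa$.

For signature $(2,n-2)$ the matrix $\cM$ is positive, and the scalars parametrize ${\rm SO}(2,n-2)/({\rm SO}(2)\times{\rm SO}(n-2))$. Equation \eqref{action} is then the heterotic string frame Lagrangian, with the kinetic term of the dilaton $L$ supplied by the rest of the tensor multiplet action. For abelian $\fg$, the group ${\rm SO}(2,n-2)$ acts linearly on the off-shell fields and leaves $B_{\mu\nu}$ invariant. Non-abelian examples of this signature are $\mathbb R^2\oplus\mathfrak k$ and $\mathfrak{so}(2,1)\oplus\mathfrak k$ with $\mathfrak k$ compact.

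\section{The dilaton Weyl multiplets with a Green--Schwarz term}\label{s:GS}

We now replace \eqref{Phi} by
\begin{equation}\label{Phialpha}
\Phi_\alpha=\tfrac12\ip XX-\frac\alpha{128}\,\WW=0 ,\qquad \alpha\ \text{real} .
\end{equation}
This is the combination that multiplies the axion-dilaton in the tree-level heterotic prepotential \cite{CdWM}. By (T2) and (P1), equation \eqref{master} holds for $\Phi_\alpha$ with a local three-form
\begin{equation}
K_\alpha=K+\alpha K' ,
\end{equation}
where $K'$ is built from the standard Weyl multiplet. We impose $\Phi_\alpha=0$ and $dB=K_\alpha$. As before, $\im C|_{\Phi_\alpha}=0$ follows from the other equations and can be dropped.

The argument of section \ref{s:closure} applies unchanged. The equations are invariant, and the algebra closes on their solutions. This is exact in $\alpha$. Before the composite fields are substituted, the only rule that changes is $\delta B_{\mu\nu}$, which acquires a term linear in $\alpha$.

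It remains to show that the independent fields are still unconstrained. The direction $\bar X$ is transverse to the cone \eqref{cone}, so near the cone we can write uniquely
\begin{equation}
X=X_0+z\bar X_0 ,\qquad \Omega_i=\Omega_{0i}+\zeta_i\bar X_0 ,\qquad
Y_{ij}=Y^\perp_{ij}+y_{ij}\bar X_0+\veps_{ik}\veps_{jl}\,y^{kl}X_0 .
\end{equation}
Here $X_0$, $\Omega_{0i}$ and $Y_{ij}^\perp$ obey the restrictions in the table of section \ref{s:summary}. Let $\varphi$ denote these and the other fields of that table, and let
\begin{equation}
Z=(z,\ \zeta_i,\ y_{ij},\ T^-_{ab},\ A_\mu,\ \chi^i,\ D) .
\end{equation}
The equations have the form
\begin{equation}
E_0(Z;\varphi)+\alpha E_1(Z;\varphi)=0 ,
\end{equation}
with $E_0$ and $E_1$ local. Section \ref{s:constraint} gave the unique solution $Z_0(\varphi)$ of $E_0=0$.

Let $\Delta$ be the linearization of $E_0$ in $Z$ at $Z_0$. By \eqref{order} it is a triangular matrix of differential operators. Its diagonal entries are algebraic and invertible, being nonzero multiples of $\ip{X_0}{\bar X_0}$. Hence $\Delta^{-1}$ is again a differential operator, obtained by finitely many substitutions. Inserting $Z=\sum_k\alpha^kZ_k$, the equation at order $\alpha^k$ reads
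\begin{equation}\label{recursion}
\Delta Z_k=S_k(Z_0,\dots,Z_{k-1};\varphi)
\end{equation}
with $S_k$ local, starting from $S_1=-E_1(Z_0;\varphi)$. By induction there is a unique formal solution for \emph{every} $\varphi$, and each $Z_k$ is local in $\varphi$.

Substituting this solution gives transformation rules for the unconstrained fields $\varphi$ that are local at each order and close to all orders in $\alpha$. The deformed multiplet is therefore off-shell, with the same $8(n+1)+8(n+1)$ components.

To identify the deformation we need the bosonic components \cite{dWKvZ}
\begin{align}\label{W2}
F^-_{ab}|_{\WW}&=-16\,\cR^-_{cdab}T^{-cd} ,\notag\\
C|_{\WW}&=64\Big(\cR^-_{abcd}\cR^{-abcd}+\tfrac12R(V)^{-\,i}{}_j\cdot R(V)^{-\,j}{}_i-\tfrac14T^{-ab}\cD_a\cD^cT^+_{cb}\Big)+\dots ,
\end{align}
where the omitted terms are real and proportional to $T^-T^+$. The tensor $\cR^-$ is the anti-self-dual part of the modified Lorentz curvature of \cite{dWKvZ}. Its irreducible pieces are the Weyl tensor $C^-$, the U(1) curvature and $D$, with
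\begin{equation}\label{Rsq}
\cR^-_{abcd}\cR^{-abcd}=C^-_{abcd}C^{-abcd}-2R(A)^-\!\cdot R(A)^-+3D^2 .
\end{equation}
Since $\cD_aT^{-ab}\cD^cT^+_{cb}$ is real, the imaginary part of the last term shown in \eqref{W2} is a covariant divergence. The squared curvatures give Pontryagin densities, just as $\frac12\ip{F^-}{F^-}$ did in \eqref{bos}. We may thus choose the bosonic part of $K'$ so that the gauge invariant field strength of $B$ satisfies
\begin{align}
\tfrac1{3!}\veps_{abcd}H^{bcd}&=J_a+\frac\alpha{16}\Big(T^-_{ab}\cD_cT^{+cb}-\hc\Big) ,\\
\partial_{[\mu}H_{\nu\rho\sigma]}&=\tfrac34\ip{F_{[\mu\nu}}{F_{\rho\sigma]}}\notag\\
&\quad-\tfrac34\alpha\Big(R_{[\mu\nu}{}^{ab}R_{\rho\sigma]ab}+\tfrac12R(V)_{[\mu\nu}{}^i{}_jR(V)_{\rho\sigma]}{}^j{}_i-2R(A)_{[\mu\nu}R(A)_{\rho\sigma]}\Big) .
\end{align}
This is \eqref{goal}, with the Lorentz term accompanied by those of the R-symmetry connections. The improved tensor multiplet action in this background is a Poincar\'e supergravity with Yang--Mills and Lorentz Chern--Simons couplings, invariant off-shell to all orders in $\alpha$.

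We have not expanded the fermionic terms of $K'$, since the proof needs only their existence. The series \eqref{recursion} is a derivative expansion, and we make no claim about its convergence.

\section{Uniqueness of the constraint}\label{s:unique}

\subsection{Constraints on the vector multiplets}

Let us replace \eqref{Phi} by the chiral multiplet $P(X)$, where $P$ is any gauge invariant, homogeneous, holomorphic function. This includes the direct generalization of \cite{BHLS}, in which one multiplet of a theory with prepotential $F(X^1,\dots,X^{n-1})$ is put on-shell. That case is $P=X^n-\partial F/\partial X^1$.

Write $P_M=\partial P/\partial X^M$. The coefficient $\Sigma$ of $T^-$, $\chi^i$ and $D$ in \eqref{comps} is replaced by $s=P_M\bar X^M$, so we work on a connected piece of the hypersurface $P=0$ on which $s\neq0$. Homogeneity gives $P_MX^M=0$ and $P_{MN}X^MX^N=0$ there. In particular $P_M$ is not proportional to a real covector, so the equation for $Y_{ij}$ again removes two real triplets. All the algebraic steps go through, and they leave one real equation,
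\begin{equation}
\cE\equiv\im\big(s^{-1}C|_P\big)=0 .
\end{equation}
We say that $P$ \emph{admits a two-form} if this is a Bianchi identity. That is, $e\mu\cE$ should be a total derivative for some nowhere vanishing real function $\mu(X,\bar X)$. We now show that $P=0$ must then be locally one of the quadrics \eqref{Phi}. A related classification, of prepotentials with a Peccei--Quinn symmetry, was given in \cite{Siebelink}.

Take a flat metric and set the fermions, $Y_{ij}$, $b_\mu$ and the R-symmetry connections to zero. Then $T^-=4s^{-1}P_MF^{-M}$, and the terms of $C|_P$ containing field strengths are \cite{dWKvZ}
\begin{equation}
-\tfrac14P_MF^{+M}\!\cdot T^++\tfrac12P_{MN}\hat\cF^{-M}\!\cdot\hat\cF^{-N} .
\end{equation}
In the imaginary part we may replace the first contribution by minus its conjugate. The field strength terms of $\mu\cE$ become $\im(N_{MN}F^{-M}\!\cdot F^{-N})$, where the symmetric matrix $N$ is defined by
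\begin{equation}\label{N}
N_{MN}v^Mv^N=\mu\left(\frac{P_{MN}\hat v^M\hat v^N}{2s}+\frac{(P_Mv^M)(\bar P_Nv^N)}{|s|^2}\right) ,\qquad
\hat v=v-\frac{P_Mv^M}s\,\bar X .
\end{equation}

The part of $\mu\cE$ that is quadratic in $W_\mu$ and has two derivatives must be a total derivative by itself. Varying $W_\mu$ in it gives
\begin{equation}
\partial^a\Big(\im N_{MN}\,F^N_{ab}+i\re N_{MN}\,\tilde F^N_{ab}\Big)=0
\end{equation}
for every abelian field strength and every $X(x)$ on the hypersurface. The terms with $\partial^aF_{ab}$ force $\im N=0$, and the remaining terms force $N$ to be constant. Define the real constant form $\kappa=2N$.

Now evaluate \eqref{N} on $v=X$ and on $v=X+\bar X$. In both cases $\hat v=X$, and we find
\begin{equation}
\ip XX=0 ,\qquad \ip X{\bar X}=\mu\neq0 .
\end{equation}
The hypersurface therefore lies in the real quadric defined by $\kappa$, which is smooth at these points. The two coincide locally, so $P$ is a nowhere vanishing holomorphic multiple of $\ip XX$. The two chiral multiplets then impose the same constraints.

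Finally, the only parity-odd term of $\mu\cE$ in this truncation is $\ip{F_{ab}}{\tilde F^{ab}}$, with the full non-abelian field strength. It too must be a total derivative. After an integration by parts, its variation is proportional to
\begin{equation}
\veps^{\mu\nu\rho\sigma}\Big(\ip{[W_\mu,\delta W_\nu]}{F_{\rho\sigma}}+\ip{\delta W_\nu}{[W_\mu,F_{\rho\sigma}]}\Big) .
\end{equation}
This vanishes identically only if $\kappa$ is invariant.

The multiplets of section \ref{s:summary} thus exhaust the holomorphic constraints that admit a two-form. For $n=2$ the form $\kappa$ is definite, and its invariance makes $\fg$ abelian. So the multiplet of \cite{BHLS} is the only one in this class with $24+24$ components.

\subsection{Constraints involving the Weyl multiplet}

Next consider a first-order deformation
\begin{equation}
\Phi+t\,G=0 ,\qquad dB=K+t\,K_1 ,\qquad G=\sum_{k=1}^{m}f_k(X)\,(\WW)^k .
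\end{equation}
The $f_k$ are holomorphic, gauge invariant and homogeneous of degree $2-2k$, and $K_1$ is any local three-form. A function $f_k$ that vanishes on the cone only rescales the constraint, so we assume that $f_m$ does not. We require the independent fields to stay unconstrained at order $t$.

On the deformed constraints $\cL[\Phi]=-t\cL[G]$. Equation \eqref{master} and $d^2B=0$ then show that $\im\cL[G]$ must be a total derivative on the undeformed multiplet.

Set the fermions, $B_{\mu\nu}$, $b_\mu$, $V_\mu{}^i{}_j$ and $Y^\perp_{ij}$ to zero. Take $X$ constant and the metric conformally flat. Keep the terms with the largest number of derivatives, $2m+2$, in which no structure constants appear. Among them keep those of lowest degree in $W_\mu$, which is $2m-2$. This part must be a total derivative by itself.

With $a=T^-\!\cdot T^-$, it comes only from the following terms in $C|_G$:
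\begin{equation}
f_m\Big(m\,a^{m-1}\,C|_{\WW}+\tfrac12m(m-1)\,a^{m-2}\,F^-|_{\WW}\cdot F^-|_{\WW}\Big) .
\end{equation}
At degree zero in $W_\mu$ we have $R(A)=0$ and $D=\frac16R$, and $\cR^-$ acts on anti-self-dual tensors as multiplication by $\pm D$. By \eqref{W2} and \eqref{Rsq} the part in question is
\begin{equation}\label{obstruction}
\tfrac{16}9\,m(2m+1)\,e\,R^2\,\im\big(f_m(X)\,a^{m-1}\big) .
\end{equation}

For $m\geq2$, the variation of \eqref{obstruction} with respect to $W_\mu$ contains
\begin{equation}
\partial^b(R^2)\,\im\big(f_mX_M\,a^{m-2}\,T^-_{bc}\big) .
\end{equation}
No other term has third derivatives of the metric, and $T^-$ is arbitrary at a point. So $f_m$ would have to vanish on the cone, contrary to our assumption.

Hence $m=1$. The density $eR^2$ is not a total derivative, because its integral is positive for a generic compactly supported conformal deformation of flat space. Therefore $\im f_1=0$ on the cone. Being holomorphic, $f_1$ is a real constant on each connected component. The only first-order deformation of this type is \eqref{Phialpha}.

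\section{Conclusion and open directions}

A single chiral constraint, $\ip XX=\frac\alpha{64}\WW$, defines an off-shell multiplet of $N=2$ conformal supergravity whose two-form has both Yang--Mills and Lorentz Chern--Simons couplings. The known dilaton Weyl multiplet is the case $\fg=\mathbb R^2$, $\alpha=0$. The constraint is unique among holomorphic constraints on vector multiplets, and to first order among deformations by functions of $X$ and $\WW$. These uniqueness statements do not cover multiplets built from other matter, such as that of \cite{GKKT}, or deformations by other composite chiral multiplets, such as those of \cite{dWKvZ,BdWKL}.

The bosonic Bianchi identities suggest that the circle and torus reductions of the five- and six-dimensional dilaton Weyl multiplets are the abelian members of signature $(2,1)$ and $(2,2)$. We have not carried out these reductions. It would also be useful to expand the action of section \ref{s:GS} to order $\alpha^2$ and compare it with the heterotic effective action. The comparison would show which further invariants, if any, the string adds to those required by the Green--Schwarz term.

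\end{document}
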